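\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Nm}{\mathrm{N}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
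\newtheorem{defn}[theo]{Definition}

\begin{document}
\title{A rank-independent saving for the sup norm on $\PGL_n$ in depth aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a cusp form on $\PGL_n$ over a number field, whose component at one fixed place is a minimal vector with generic induction datum. Hu proved that on compact sets $F$ is smaller than the local bound $C(\pi)^{(n-1)/4}$ by a factor $C(\pi)^{-\delta}$ with $\delta=1/(8n^3)$. We show unconditionally that any $\delta<\frac18-\frac{3}{16n}$ is admissible for $n\geq5$, and any $\delta<\frac{n-1}{16n}$ for $n=3,4$. If the Hecke eigenvalues are not small on average, any $\delta<\frac14-\frac1{4n}$ is admissible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Sup norm problem}
Fix a number field $\F$, a finite place $\p$ and an integer $n\geq3$. Let $\pi$ be a cuspidal automorphic representation of $\PGL_n(\A)$, spherical away from $\p$, with bounded archimedean parameters and finite conductor $C(\pi)\to\infty$. Assume that $\pi_\p$ has generic induction datum in the sense of \cite[\S3]{Hu}. Let $F\in\pi$ be the $L^2$-normalised form which is spherical away from $\p$ and whose component at $\p$ is the minimal vector $\varphi_0$ constructed there. Let $\Omega\subset\PGL_n(\A)$ be a fixed compact set. (Translates of $\varphi_0$ by a fixed compact set are covered by enlarging $\Omega$.)

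The local bound for $F$ on $\Omega$ is $C(\pi)^{(n-1)/4}$. Hu \cite[Theorem 1.1]{Hu} lowered the exponent by $1/(8n^3)$. We obtain a saving which does not decay with the rank.

\begin{theo}\label{Thm:main}
For every $\epsilon>0$,
\begin{equation}
\sup_{g\in\Omega}|F(g)|\ll C(\pi)^{\frac{n-1}{4}-\delta_n+\epsilon},\qquad
\delta_n=\begin{cases}\dfrac{n-1}{16n},& n=3,4,\\[8pt] \dfrac18-\dfrac{3}{16n},& n\geq5.\end{cases}
\end{equation}
\end{theo}

Here and below, implied constants may depend on $\F,\p,n,\Omega,\epsilon$, on the bound for the archimedean parameters, and on the constant implicit in the definition of a generic datum.

Write $L(s,\pi)=\sum\lambda(\fa)\Nm\fa^{-s}$. The saving can be doubled when the $\lambda(\fa)$ have their expected size.

\begin{theo}\label{Thm:second}
Put $M=C(\pi)^{\frac{n-1}{2n}}$. For every $\epsilon>0$,
\begin{equation}
\sup_{g\in\Omega}|F(g)|\ll C(\pi)^{\frac{n-1}{4}-\frac{n-1}{4n}+\epsilon}\Big(\frac1M\sum_{\Nm\fa\leq M,\ \p\nmid\fa}|\lambda(\fa)|\Big)^{-1}.
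\end{equation}
\end{theo}

The mean value in brackets is $\gg C(\pi)^{-\epsilon}$ if, for instance, $\pi$ is tempered and $L(s,\pi\times\tilde\pi)$ satisfies the Riemann hypothesis. Theorem \ref{Thm:main} uses no such assumption.

\subsection{Minimal vector and Hecke return}
We use the amplification method of Iwaniec and Sarnak \cite{IS}. A minimal vector is an eigenvector for a group $K_\pi$ which lies in a torus modulo an ideal $\q$ of norm $q\asymp C(\pi)^{1/2n}$. One therefore has to count rational matrices $\gamma$ congruent modulo $\q$ to an element $t$ of this torus. In \cite{Hu} the amplifier has length $q^{1/(2n^2)}$, short enough for these matrices to commute. Our amplifiers have length about $q^{n/2}$ (for large $n$) and $q^{n-1}$. There are three steps.
\begin{enumerate}
\item[(I)] The graph of $\gamma$ meets the integral points in a sublattice of $\{(y,y'):y'\equiv ty \bmod\q\}$. We bound the moments of the number of short vectors in these lattices as $t$ varies, uniformly in the torus. This gives Theorem \ref{Thm:second}.
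\item[(II)] If most $\lambda(\fl)$ are small, we amplify with the adjoint Hecke operators, and then $\det\gamma$ is a unit. Two such matrices which agree on a hyperplane and have the same determinant differ by a transvection. Counting transvections by means of a lattice and its dual gains a square root.
\item[(III)] We take a high power of an amplifier on small primes. This reduces the terms with repeated primes to the operators $T_{\fl^i}$, which can be handled as in (I).
\end{enumerate}

The proof of the moment bound in (I) follows the system of inequalities of Eskin, Margulis and Mozes \cite[\S5]{EMM}. For finite fields, the lattices in (I) were used by Konyagin \cite{K} to bound multiplicative energy. The adjoint amplifier generalises the one in \cite{IS}, and was used for $\GL_3$ in \cite{HRR}. Counting Hecke returns one lattice vector at a time, with the help of duality, is also the approach of Toma \cite{T}.

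\subsection{Comparison}
For $n=3,4,5$ our savings are $1/24$, $3/64$, $7/80$, against $1/216$, $1/512$, $1/1000$ in \cite{Hu}. We know of no published improvement of Hu's exponent for $n\geq3$. For $n=2$ over $\Q$, the Whittaker expansion gives the exponent $5/32$ for the supercuspidal minimal vectors of \cite{HNS}, and $1/8$ under the Ramanujan conjecture. The latter is the value at $n=2$ of the exponent in Theorem \ref{Thm:second}. On compact arithmetic surfaces Saha \cite{S} obtained the exponent $1/6$.

In the archimedean aspect, power savings for all $n$ are proved in \cite{BM,BHMM}. The explicit saving in \cite{G} decays super-exponentially in $n$. For newforms of prime level the savings in \cite{T} decay polynomially in $n$.

\subsection{Further possible generalisations}
The induction datum is needed only to express the bounds in terms of $C(\pi)$. Theorem \ref{Thm:general} below is stated without it.

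One may hope for the bound $C(\pi)^\epsilon$, and we are far from it. We have also not removed the mean value from Theorem \ref{Thm:second}; the same obstacle appears in \cite[Remark 1.6]{IS}. A volume heuristic suggests that the range in Proposition \ref{Prop:count}(1) is optimal, and that the range in Proposition \ref{Prop:count}(2) cannot exceed $q^{2n(n-1)/(2n-1)}$. That range would give $\delta_n=\frac{n-1}{8n-4}$, which is Saha's saving when $n=2$. So the limit $1/8$ in Theorem \ref{Thm:main} appears to be the best that this amplifier can give without cancellation on the geometric side.

\section{Preliminary notations and results}

Let $\OO$ be the ring of integers of $\F$. Throughout, $\q\neq\OO$ is a power of $\p$ and $q=\Nm\q$. We write $X\lle Y$ if $X\ll q^\epsilon Y$ for all $\epsilon>0$, and $x^+=\max(x,0)$.

Give $\F^d$ the Euclidean norm $|v|^2=\sum_{\iota:\F\to\mathbb C}|\iota v|^2$, and call $\|v\|=|v|^{[\F:\Q]}$ the size of $v$. A \emph{lattice} is a finitely generated $\OO$-submodule $E\subset\F^d$. Let $H(E)$ be its covolume in its real span, with $H(0)=1$. Let $\NN_E(Z)$ be the number of its vectors of size at most $Z$. The $i$-th minimum $\mu_i$ is the least $Z$ for which these vectors span a space of dimension at least $i$ over $\F$.

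\begin{lem}\label{Lem:GoN}
Let $E$ have rank $r$.
\begin{enumerate}
\item $H(E)\asymp\mu_1\cdots\mu_r$, and $H(E')\gg\mu_1\cdots\mu_j$ for each sublattice $E'$ of rank $j$. Independent vectors realising the minima generate a sublattice of bounded index.
\item $\NN_E(Z)\asymp\prod_i\max(1,Z/\mu_i)\asymp\max_{E'\subset E}Z^{\rk E'}/H(E')$.
\item If $r=d$, the dual $E^*=\{\xi:\xi\cdot E\subset\OO\}$ has minima $\asymp\mu_r^{-1},\dots,\mu_1^{-1}$.
\item $H(E_1\cap E_2)H(E_1+E_2)\leq H(E_1)H(E_2)$ for $E_1,E_2\subset E$.
\item $E$ has $O(e^{r-1+\epsilon})$ sublattices of index $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplication by a fixed $\Z$-basis of $\OO$ changes lengths by bounded factors. So the minima of $E$ over $\Z$ are comparable to the $\mu_i^{1/[\F:\Q]}$, each repeated $[\F:\Q]$ times. Thus (1)--(3) follow from the theorems of Minkowski and Mahler \cite[Ch.~VIII]{C}. For (4), project orthogonally along the span of $E_2$; compare \cite[\S5]{EMM}. The generating series in (5) is $\zeta_\F(s)\cdots\zeta_\F(s-r+1)$.
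\end{proof}

From now on $V\subset\F^n$ is a lattice of rank $n$ taken from a fixed finite set. For an independent tuple $y=(y_1,\dots,y_{n-1})$ in $V$ spanning the hyperplane $U$, put
\[
e(y)=\big[V\cap U:\textstyle\sum_r\OO y_r\big].
\]

\begin{lem}\label{Lem:index}
Let $Z_1,\dots,Z_{n-1}\geq1$. The number of independent tuples $y$ with $\|y_r\|\ll Z_r$ and $e(y)=e$ is $\ll e^{-2+\epsilon}(Z_1\cdots Z_{n-1})^n$.
\end{lem}
\begin{proof}
The dual $E$ of $\{c\in\F^{n-1}:\sum c_ry_r\in V\}$ has index $e$ in $\OO^{n-1}$, so there are $O(e^{n-2+\epsilon})$ possibilities for it. Fix a positive integer $D$ with $DV\subset\OO^n$. The $n$ rows of the matrix with columns $Dy_r$ lie in $E$, span $\F^{n-1}$, and lie in a box of volume $\asymp\prod Z_r$. A bounded dilate of this box therefore contains a set of points of $E$ of full rank over $\Z$, and hence only $O(e^{-1}\prod Z_r)$ points of $E$. So each $E$ accounts for $O(e^{-n}\prod Z_r^n)$ tuples.
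\end{proof}

\section{Minimal vector and congruence lattices}
\subsection{Minimal vector, volume and conductor}
By a \emph{toric order} for $V$ we mean the maximal order $R$ of an \'etale subalgebra of $M_n(\F_\p)$ of degree $n$, such that $RV_\p=V_\p$. Then $V_\p$ is free of rank one over $R$. All our estimates are uniform in $R$.

We need the following facts from \cite[\S\S3.1--3.3]{Hu}. There are a compact open subgroup $K_\pi$, acting on $\varphi_0$ by a character, a toric order $R$ for $\OO^n$, and a power $\q$ of $\p$, such that
\begin{equation}\label{Eq:Hu}
K_\pi\subset R^\times(1+\q M_n(\OO_\p)),\qquad q\asymp C(\pi)^{\frac1{2n}},\qquad \Vol(K_\pi)\asymp C(\pi)^{-\frac{n-1}2}.
\end{equation}
In Hu's notation, $R=\prod O_{\mathbb L_i}$ and $\q=\p^{\mathfrak c}$. Put
\[
m_n=8n\delta_n=\begin{cases}(n-1)/2,&n=3,4,\\ n-3/2,&n\geq5.\end{cases}
\]
By \eqref{Eq:Hu}, Theorems \ref{Thm:main} and \ref{Thm:second} are special cases of the next result.

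\begin{theo}\label{Thm:general}
Let $n\geq 3$, and let $F$ be an $L^2$-normalised vector in a cuspidal representation of $\PGL_n(\A)$, spherical away from $\p$ and with bounded archimedean parameters. Suppose that an open subgroup $K'\subset R^\times(1+\q M_n(\OO_\p))$ acts on $F$ by a character $\Theta$, where $R$ is a toric order for $\OO^n$. Then for $g\in\Omega$,
\begin{align}
|F(g)|&\lle\Vol(K')^{-1/2}q^{-m_n/4},\label{Eq:gen1}\\
|F(g)|\sum_{\Nm\fa\leq M,\ \p\nmid\fa}|\lambda(\fa)|&\lle\Vol(K')^{-1/2}M^{1/2}\qquad(1\leq M\ll q^{n-1}).\label{Eq:gen2}
\end{align}
\end{theo}

\subsection{Short vectors in congruence lattices}
Let $R$ be a toric order for $V$. Let $k\in\{1,2\}$ and $\theta=k/(k+1)$. For $z=(t_1,\dots,t_k)\in R^k$ and $j\geq0$ define
\[
E_z^j=\{(y,y'_1,\dots,y'_k)\in V^{k+1}:\ y'_i\equiv t_iy\bmod\p^jV_\p\text{ for all }i\}.
\]
This lattice has rank $N=(k+1)n$ and depends only on $z$ modulo $\p^j$. When $\p^j=\q$ we write $E_z$.

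\begin{prop}\label{Prop:EMM}
We have $\displaystyle\sum_{z\in(R/\q R)^k}\NN_{E_z}(q^\theta)^{k+1}\lle q^{kn}$.
\end{prop}

The exponent $k+1$ cannot be increased, as the term $z=(1,\dots,1)$ shows. We begin with the local input.

\begin{lem}\label{Lem:local}
Let $l\geq1$ and $\bar R=R/\p^lR$. For $u\in\bar R^k$ let $\Gamma_u=\{(y,yu):y\in\bar R\}\subset\bar R^{k+1}$. There is a constant $C_0$, independent of $l$, such that every $\OO$-submodule $\bar E\subset\bar R^{k+1}$ satisfies
\[
|\bar R|^{-k}\sum_u|\bar E\cap\Gamma_u|^{k+1}\leq C_0|\bar E|.
\]
\end{lem}
\begin{proof}
Fix $l_0$ with $\Nm\p^{l_0}\geq2n$. Let $B\subset\bar R$ be an $\OO$-submodule and $I=B\bar R$. We claim that $y\bar R\supset\p^{l_0}I$ for at least half of the $y\in B$.

The ring $\bar R$ is a product of at most $n$ local principal ideal rings. Write $I=\prod I_\iota$ accordingly. Only the factors with $\p^{l_0}I_\iota\neq0$ matter. For such a factor, choose $b\in B$ with $b_\iota$ generating $I_\iota$. For $c\in\OO$ we have $cb_\iota\in\p^{l_0}I_\iota$ only if $c\in\p^{l_0}$. So $\{y\in B:y_\iota\in\p^{l_0}I_\iota\}$ has index at least $2n$ in $B$. The ideals of each factor are totally ordered, and the claim follows. For the $y$ in the claim, $|y\bar R|\geq\Nm\p^{-nl_0}|I|\gg|B|$.

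Apply this to $\bar E\cap\Gamma_u$, which embeds in $\bar R$ by the first coordinate. A vector with first coordinate $y$ lies in at most $(|\bar R|/|y\bar R|)^k$ of the $\Gamma_u$. Hence
\[
\sum_u|\bar E\cap\Gamma_u|^{k+1}\ll\sum_u\ \sum_{(y,yu)\in\bar E}|y\bar R|^k\leq|\bar E|\,|\bar R|^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:EMM}]
For a lattice $E$ of rank $i$ put $\beta_j(E)=(\Nm\p^{j\theta i}/H(E))^{k+1}$. Let $\alpha_i(z,j)$ be the maximum of $\beta_j$ over the sublattices of $E_z^j$ of rank $i$.

Fix $l\geq1$, and put $\varrho=\Nm\p^l$ and $\omega=\varrho^{kN}$. Let $\varpi$ be a uniformiser at $\p$. Given $(z,j)$, let $\mathbb E$ denote the average over $z'=z+\varpi^ju$ with $u\in\bar R^k$. Identify $V_\p$ with $R$. The map
\[
(y,(y_i')_i)\mapsto(y,(\varpi^{-j}(y_i'-t_iy))_i)
\]
identifies $E_z^j/\p^lE_z^j$ with $\bar R^{k+1}$, and $E_{z'}^{j+l}$ is the preimage of $\Gamma_u$. A saturated sublattice $E\subset E_z^j$ of rank $i$ has image $\bar E$ of order $\varrho^i$. Therefore
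\begin{equation}\label{Eq:ratio}
\frac{\beta_{j+l}(E\cap E_{z'}^{j+l})}{\beta_j(E)}=\frac{|\bar E\cap\Gamma_u|^{k+1}}{|\bar E|}.
\end{equation}
This ratio lies in $[\omega^{-1},\omega]$, and its average is at most $C_0$ by Lemma \ref{Lem:local}. Every saturated sublattice of $E_{z'}^{j+l}$ is such an intersection.

Write $\alpha_i=\alpha_i(z,j)$, and let $E_0$ attain it. Suppose that every other saturated $E$ of rank $i$ has $\beta_j(E)\leq\omega^{-2}\alpha_i$. Then $E_0\cap E_{z'}^{j+l}$ attains $\alpha_i(z',j+l)$ for all $z'$. In the opposite case, Lemma \ref{Lem:GoN}(4) gives $\alpha_i^2\leq\omega^2\alpha_{i+b}\alpha_{i-b}$ for some $b\geq1$. In both cases \eqref{Eq:ratio} yields
\[
\mathbb E\,\alpha_i(z',j+l)\leq C_0\alpha_i+\omega^2\max_{1\leq b\leq\min(i,N-i)}(\alpha_{i+b}\alpha_{i-b})^{1/2},
\]
where an empty maximum is $0$. Put $\eta=((N+1)\omega^2)^{-1}$ and $f(z,j)=\sum_{i=0}^N\eta^{i(N-i)}\alpha_i(z,j)$. Since $\eta^{i(N-i)}(\alpha_{i+b}\alpha_{i-b})^{1/2}\leq\eta^{b^2}f(z,j)$, we obtain
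\[
\mathbb E\,f(z',j+l)\leq(C_0+1)f(z,j).
\]
Let $\q=\p^c$. Iterate, starting from the residue $j<l$ of $c$ modulo $l$, where $f\ll_l1$. The mean of $f(z,c)$ is then $\ll_l(C_0+1)^{c/l}$, which is at most $q^\epsilon$ for $l$ large in terms of $\epsilon$. Finally $\NN_{E_z}(q^\theta)^{k+1}\ll_lf(z,c)$ by Lemma \ref{Lem:GoN}(2).
\end{proof}

\subsection{Shapes}\label{Sec:shapes}
In relations between exponents of $q$ we suppress errors $O(1/\log q)$, which affect only the implied constants.

\begin{defn}
A \emph{shape} of weight $m$ is a vector $x$ with $0\leq x_1\leq\dots\leq x_n$ and $\sum x_r=m$. A lattice of rank $n$ has shape $x$ if its minima are $\asymp q^{x_r}$.
\end{defn}

For fixed $m$, a set of $\lle1$ shapes suffices to describe all sublattices of $V$ of index $\asymp q^m$. To a shape we attach
\begin{gather*}
S=\sum_{i<r}(x_r-x_i),\qquad P=\sum_r(x_r-1)^+,\qquad G=S-nP,\qquad d=(x_n-1)^+,\\
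\sigma=\sum_r\Big(x_r-\frac mn\Big)^+,\qquad K=\min\Big(\sigma,\ \frac12\sum_r(x_r-d)^+\Big).
\end{gather*}
The pairs with $x_i\leq m/n<x_r$ contribute exactly $n\sigma$ to $S$. Hence
\begin{equation}\label{Eq:sigma}
\sigma\leq P+G/n.
\end{equation}

Let $\Lambda$ have shape $x$, and let $v_1,\dots,v_n$ realise its minima. We call $(y_1,\dots,y_n)$ a \emph{frame} of $\Lambda$ if $y_r=v_r+\sum_{i<r}c_{ri}v_i$ with $c_{ri}\in\OO$ and $\|c_{ri}\|\leq q^{x_r-x_i}$. Then $\|y_r\|\ll q^{x_r}$, and a frame determines $\Lambda$ up to $O(1)$ choices. There are $\asymp q^S$ frames, and $\asymp q^{S-nx_n+m}$ truncated frames $(y_1,\dots,y_{n-1})$.

We work in one of two situations:
\begin{enumerate}
\item[(A)] $k=1$, $n\geq3$, $m=n-1$, $n'=n$;
\item[(B)] $k=2$, $n\geq5$, $m=n-3/2$, $n'=n-1$.
\end{enumerate}
In both, $x_n\geq m/n\geq\theta$. Call $x_r$ small if $x_r<\theta$, large if $x_r>1$, and medium otherwise. Let $a$, $c$, $h$ be the numbers of small, medium and large entries, and put
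\[
s=\sum_{\text{small}}x_r,\qquad Q=\sum_{\text{medium}}(1-x_r),\qquad S_a=\sum_{i<r\leq a}(x_r-x_i).
\]
With $\kappa=n-m$ we have
\begin{equation}\label{Eq:G}
a-s+Q=\kappa+P,\qquad G\geq\kappa h+S_a+\big(c(\kappa+P-Q)-aQ\big).
\end{equation}
The identity restates $\sum x_r=m$. For the inequality, the pairs with exactly one large entry contribute $nP+\kappa h$ to $S$. The small--medium pairs contribute $c(a-s)-aQ$. This is the last bracket in \eqref{Eq:G}, which is therefore non-negative.

Finally put $w(x)=\min(x,k(1-x))^+$, $W=\sum_{r\leq n'}w(x_r)$, and
\[
\Delta=\begin{cases}0,&W\geq k,\\ (n-a)\big(1-\frac Wk\big)+\frac1k\big(S_a+(k+1-a)^+s\big),&W<k.\end{cases}
\]

Let $\YY$ be the set of independent tuples $y=(y_1,\dots,y_{n'})$ in $V$ with $\|y_r\|\ll q^{x_r}$, and put $Y=q^{n(x_1+\dots+x_{n'})}$. For $y\in\YY$ let $\nu(y)$ be the number of $(t,y_1',\dots,y'_{n'})\in R/\q R\times V^{n'}$ with
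\[
\|y_r'\|\ll q^{x_r},\qquad y_r'\equiv ty_r\bmod\q V_\p\qquad(r\leq n').
\]
The constants in these two definitions are arbitrary but fixed.

\begin{lem}\label{Lem:moment}
In situation {\rm(A)}, $\sum_\YY\nu(y)\lle Yq^{nP+\Delta}$. In situation {\rm(B)}, $\sum_\YY\nu(y)^2\lle Yq^{2(nP-nd+\Delta)}$.
\end{lem}
\begin{proof}
Let $q^{l_1}\leq\dots\leq q^{l_N}$ be the minima of $E_z$, and put $\phi(x)=\sum_i(x-l_i)^+$. Expanding the $k$-th power and using Lemma \ref{Lem:GoN}(2),
\[
\sum_\YY\nu(y)^k\ll\sum_zq^{\phi(x_1)+\dots+\phi(x_{n'})},
\]
where $z\in(R/\q R)^k$ is restricted by $l_r\leq x_r$ for $r\leq n'$.

The lattice $E_z$ contains $\q V^{k+1}$ and has index $q^{kn}$ in $V^{k+1}$. So $0\leq l_i\leq1$ and $\sum l_i=kn$. Thus $\phi$ is convex, $\phi(0)=0$, and $\phi(x)=nx+kn(x-1)$ for $x\geq1$. Put $A=\phi(\theta)/\theta\leq n$. Convexity on $[0,\theta]$ and on $[\theta,1]$ gives
\begin{equation}\label{Eq:convex}
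\phi(x)\leq nx+kn(x-1)^+-(n-A)w(x)\qquad(x\geq0).
\end{equation}
By Proposition \ref{Prop:EMM}, there are $\lle q^{k(n-A)}$ classes $z$ with $q^A$ in a given dyadic range. So it suffices to show that
\[
\Xi:=k(n-A)+\sum_{r\leq n'}\big(\phi(x_r)-nx_r-kn(x_r-1)^+\big)\leq k\Delta.
\]
By \eqref{Eq:convex}, $\Xi\leq(n-A)(k-W)$. This is enough if $W\geq k$ or $A\geq a$.

Otherwise put $u=\theta(a-A)>0$. For $r\leq a$ the restriction on $z$ gives $\phi(\theta)-\phi(x_r)\geq\sum_{i\leq a}(\theta-\max(x_r,x_i))$, that is,
\[
\phi(x_r)\leq\sum_{i\leq a}\max(x_r,x_i)-u.
\]
Taking $r=1$ shows that $u\leq s$. Summing over $r\leq a$ gives $\sum_{r\leq a}\phi(x_r)\leq as+S_a-au$. For $r>a$ use \eqref{Eq:convex} with $A$ increased to $a$. Since $k(n-A)=k(n-a)+(k+1)u$, we find
\[
\Xi\leq(n-a)(k-W)+S_a+(k+1-a)u\leq k\Delta.\qedhere
\]
\end{proof}

The next lemma says that the gain $G$ from an unbalanced shape covers all losses.

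\begin{lem}\label{Lem:LP}
In situation {\rm(A)}, $\Delta\leq G$. In situation {\rm(B)}, $\Delta+K\leq G$.
\end{lem}
\begin{proof}
(A) Since $G\geq0$, we may assume $W=s+Q<1$. By \eqref{Eq:G} and $n-a=h+c$,
\[
G-\Delta\geq cP+(h-a)Q+(n-\max(a,2))s.
\]
This is non-negative if $Q=0$. Let $Q>0$, so that $c\geq1$, and recall that $a=1+P+s-Q$. If $h\geq1$, then $a\leq n-2$, and the right side is at least $P+(Q-P-s)Q+s\geq0$. If $h=0$, then $P=0$ and $|a-1|<1$. Hence $a=1$ and $s=Q$, and the right side is $(n-3)s\geq0$.

(B) \emph{Case $W\geq2$.} Here $\Delta=0$, and $G\geq3h/2$. If $d\geq1$, then $K\leq h/2\leq G$. If $d\leq1$, then $P\leq h\leq2G/3$, and $K\leq\sigma\leq G$ by \eqref{Eq:sigma}.

\emph{Case $W<2$, $h\geq1$.} Here $W=s+2Q$, so $s<2$ and $Q<1$. Also $2K\leq h+s+c-Q$. By \eqref{Eq:G},
\[
G-\Delta-K\geq cP+(h+\tfrac12-a)Q+\tfrac12(n-1-\max(a,3))s.
\]
This is non-negative if $Q=0$. If $Q>0$, then $c\geq1$ and $a\leq n-2$. As $a=\frac32+P+s-Q$, the right side is at least
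\[
P(1-Q)+\tfrac12s-(s-Q)Q\geq\tfrac12s-\tfrac14s^2\geq0.
\]

\emph{Case $W<2$, $h=0$.} Here $P=0$, $c=n-a$, and $K\leq G/n$ by \eqref{Eq:sigma}. Since $1-x_n\leq Q/c$, we have $W\geq s+2Q-2Q/c\geq s$. Hence $s<2$, and $a=\frac32+s-Q$ is at most $3$. Moreover
\[
\Delta\leq c(1-\tfrac12s-Q)+Q+\tfrac12S_a+\tfrac12(3-a)s,\qquad G\geq S_a+\tfrac32c-nQ.
\]
Using $n\geq5$, we get
\[
\Big(1-\frac1n\Big)G-\Delta\geq c\Big(\frac12-\frac3{2n}\Big)+\frac{n-3}2s-aQ\geq\frac{5-a}5+s-a\Big(\frac32-a+s\Big).
\]
For $a=0,1,2,3$ the last expression equals $1+s$, $\frac3{10}$, $\frac85-s$, $\frac{49}{10}-2s$ respectively. These are positive because $s\leq2a/3$.
\end{proof}

\section{Proof of the main results}
\subsection{Amplified pre-trace inequality}
Keep the assumptions of Theorem \ref{Thm:general}. Lift $\Omega$ to a compact subset of $\GL_n(\A)$, and fix $g\in\Omega$. The lattice $V=\F^n\cap g\widehat\OO^n$ belongs to a fixed finite set. We replace $R$ by $g_\p Rg_\p^{-1}$, which is a toric order for $V$.

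Let $f=\prod f_v\in C_c(\GL_n(\A))$ be as follows. At $\p$ take $\Vol(K')^{-1}\Theta^{-1}1_{K'}$. At the other finite places take the characteristic function of $\GL_n(\OO_v)$. At infinity take a fixed non-negative bi-$K_\infty$-invariant function of mass one, supported close enough to the maximal compact subgroup $K_\infty$. As the archimedean parameters are bounded, $f$ acts on $F$ by a scalar of absolute value at least $1/2$. Put
\[
\Phi(x)=\sum_{\gamma\in\GL_n(\F)}\overline{f(g^{-1}\gamma x)}.
\]
This is a compactly supported function on $\GL_n(\F)\backslash\GL_n(\A)$, and inner products are taken on this space. The spherical Hecke operators away from $\p$ form a commutative $*$-algebra of bounded operators on the spherical vectors of its $L^2$-space.

Let $T$ be such an operator, with eigenvalue $\lambda_T$ on $F$. Suppose that $|\det|$ varies by a bounded factor on the support of $T$. Then $|F|^2$ has bounded integral over the support of $T^*\Phi$. Unfolding and the Cauchy--Schwarz inequality give
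\begin{equation}\label{Eq:pretrace}
|\lambda_TF(g)|^2\ll|\langle F,T^*\Phi\rangle|^2\ll\langle TT^*\Phi,\Phi\rangle.
\end{equation}
We regard a Hecke operator $T$ as a kernel $T(V_1,V_2)$ on pairs of lattices. Unfolding once more gives, for any $T$,
\begin{equation}\label{Eq:geom}
|\langle T\Phi,\Phi\rangle|\ll\Vol(K')^{-1}\sum_{\gamma\in\GG}|T(V,\gamma^{-1}V)|.
\end{equation}
Here $\GG$ is the set of $\gamma\in\GL_n(\F)$ such that $\gamma^{\pm1}$ are bounded by a fixed constant at the archimedean places, and $\gamma\in R^\times(1+\q\End V_\p)$ at $\p$.

For $\p\nmid\fa$ let $T_\fa$ be $\Nm\fa^{(1-n)/2}$ times the sum over all sublattices with index ideal $\fa$. Its eigenvalue on $F$ has absolute value $|\lambda(\fa)|$. The kernel of $T_{\fa_1}T_{\fa_2}^*$ at $(V_1,V_2)$ is $\Nm(\fa_1\fa_2)^{(1-n)/2}$ times the number of lattices which have index ideal $\fa_1$ in $V_1$ and $\fa_2$ in $V_2$.

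\subsection{Estimate for Hecke return}
Let $\GG^1=\{\gamma\in\GG:\det\gamma\in\OO^\times\}$. The determinant takes $O(1)$ values on $\GG^1$. For $\gamma\in\GG^1$ put
\[
\Lambda_\gamma=V\cap\gamma^{-1}V,\qquad\Lambda_\gamma^+=V+\gamma^{-1}V,\qquad\hgt(\gamma)=[V:\Lambda_\gamma]=[\Lambda_\gamma^+:V].
\]
A \emph{return} is a pair $(\Lambda,\gamma)$, where $\gamma\in\GG$ and $\Lambda\subset V\cap\gamma^{-1}V$ has rank $n$.

\begin{prop}\label{Prop:count}
Let $n\geq3$ and $M\geq1$.
\begin{enumerate}
\item If $M\ll q^{n-1}$, there are $\lle M^n$ returns with $[V:\Lambda]\asymp M$.
\item If $M\ll q^{m_n}$, there are $\lle M^{n-1/2}$ elements $\gamma\in\GG^1$ with $\hgt(\gamma)\asymp M$.
\item If $M\ll q^{m_n}$, there are $\lle M^{n-1}$ returns with $\gamma\in\GG^1$ and $[V:\Lambda]=M$.
\end{enumerate}
\end{prop}

Replacing $\q$ by a divisor enlarges $\GG$. So we may assume that $M\asymp q^m$, where $m=n-1$ in (1) and $m=m_n$ in (2) and (3). It suffices to treat one shape at a time.

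\begin{proof}[Proof of (1)]
We are in situation (A). Let $\Lambda$ have shape $x$, and let $\gamma\equiv t\bmod\q$. Each frame $y$ of $\Lambda$ gives a tuple $(t,\gamma y_1,\dots,\gamma y_n)$ counted by $\nu(y)$. The frame and this tuple determine the return up to $O(1)$ choices. By Lemmas \ref{Lem:moment} and \ref{Lem:LP}, the number of returns is
\[
\ll q^{-S}\sum_\YY\nu(y)\lle M^nq^{\Delta-G}\leq M^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (3) for $n\geq5$]
We are in situation (B). A frame of $\Lambda$ generates a sublattice of index $iM$ in $V$, with $i\ll1$. Let $y$ be the truncated frame and $U$ its span. Then $e(y)$ divides $iM$, and $H(V\cap U)\asymp q^{m-x_n}/e(y)$.

Fix $y$, $t$ and $\gamma y_1,\dots,\gamma y_{n-1}$. The determinant of the full frame lies in a fixed fractional ideal, has size $\ll M$, and has one of $O(1)$ norms. So it takes $\lle1$ values. Each value confines $y_n$ to a coset of $V\cap U$, which leaves
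\[
\ll\NN_{V\cap U}(q^{x_n})\asymp e(y)q^{nx_n-m}
\]
choices. Then $\gamma y_n$ is known modulo $\q V$, which leaves $O(q^{nd})$ choices. The number of returns is therefore
\[
\lle q^{-S+nx_n-m+nd}\sum_{i\ll1}\ \sum_{y\in\YY,\ e(y)\mid iM}\nu(y)e(y).
\]
By Lemma \ref{Lem:index} and the divisor bound, the sum of $e(y)^2$ over the same range is $\lle Y$. By the Cauchy--Schwarz inequality and Lemma \ref{Lem:moment}, the total is $\lle M^{n-1}q^{\Delta-G}$. Since $K\geq0$, Lemma \ref{Lem:LP} completes the proof.
\end{proof}

For (2) we also use duality. Say that $\gamma\in\GG^1$ has \emph{type} $(x,x')$ if $\Lambda_\gamma$ has shape $x$ and $(\Lambda_\gamma^+)^*\subset V^*$ has shape $x'$. The map $\gamma\mapsto{}^t\gamma^{-1}$ takes our counting problem to the one for $(V^*,{}^tR)$, and interchanges $x$ and $x'$. By Lemma \ref{Lem:GoN}(3),
\begin{equation}\label{Eq:dualmin}
\Lambda_\gamma^+\text{ has minima }\asymp q^{-x_n'},\dots,q^{-x_1'}.
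\end{equation}

\begin{lem}\label{Lem:transvection}
In situation {\rm(B)}, suppose that $\sigma(x')\leq\sigma(x)$. Fix $y\in\YY$ and $(t,y_1',\dots,y_{n-1}')$. The number of $\gamma\in\GG^1$ of type $(x,x')$ with $\gamma\equiv t\bmod\q$ and $\gamma y_r=y_r'\in V$ for all $r<n$ is
\[
\ll e(y)^{1/2}q^{nd+m/2+K}.
\]
\end{lem}
\begin{proof}
We may fix the determinant. Fix one solution $\gamma$, write $\Lambda=\Lambda_\gamma$ and $\Lambda^+=\Lambda_\gamma^+$, and let $U$ be the span of $y$. For any solution $\tilde\gamma$ choose $v\in\Lambda_{\tilde\gamma}\setminus U$ with $\|v\|\ll q^{x_n}$, and put
\[
\xi=\gamma^{-1}\tilde\gamma v-v.
\]
The map $\gamma^{-1}\tilde\gamma$ is the identity on $U$, has determinant one, and is congruent to $1$ modulo $\q$. Hence $\xi$ lies in $E=\q(\Lambda^+\cap U)$, and $\|\xi\|\ll q^{x_n}$.

The solution $\tilde\gamma$ is determined by $\xi$ and $v\bmod U$. If two solutions have the same $\xi$, then $v_1-v_2=\gamma^{-1}(\tilde\gamma_1v_1-\tilde\gamma_2v_2)$ lies in $\Lambda$. The vectors of $\Lambda$ of size $\ll q^{x_n}$ fall into $O(1)$ classes modulo $U$, because $y_r\in\Lambda$ implies $\NN_\Lambda(q^{x_n})\asymp\NN_{\Lambda\cap U}(q^{x_n})$. So the number of solutions is
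\begin{equation}\label{Eq:line}
\ll\NN_E(q^{x_n})\ll q^{jd}/H(E')
\end{equation}
for some sublattice $E'\subset\Lambda^+\cap U$ of rank $j\leq n-1$, by Lemma \ref{Lem:GoN}(2).

Let $X_i$ and $X_i'$ be the sums of the $i$ largest entries of $x$ and $x'$. By \eqref{Eq:dualmin}, $H(E')^{-1}\ll q^{X_j'}$. On the other hand,
\[
[E':E'\cap\Lambda]\leq[\Lambda^+:V]\,[V\cap U:\Lambda\cap U]\ll q^me(y),\qquad H(E'\cap\Lambda)\gg q^{x_1+\dots+x_j},
\]
so that $H(E')^{-1}\ll e(y)q^{X_{n-j}}$. Inserting the geometric mean of these two bounds in \eqref{Eq:line}, we are left to check that
\[
\tfrac12(X_j'+X_{n-j}-m)-(n-j)d\leq K.
\]
The left side is at most $\sigma$, because $X_i$ and $X_i'$ are at most $im/n+\sigma$. It is also at most $\frac12\sum(x_r-d)^+$, because $X_j'\leq m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:count}(2) for $n\geq5$]
By duality we may assume $\sigma(x')\leq\sigma(x)$. Count each $\gamma$ of type $(x,x')$ together with the truncated frames of $\Lambda_\gamma$. By Lemma \ref{Lem:transvection}, the number of such $\gamma$ is
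\[
\ll q^{-S+nx_n-m}\,q^{nd+m/2+K}\sum_\YY\nu(y)e(y)^{1/2}.
\]
Since $e(y)\ll q^m$, Lemma \ref{Lem:index} gives $\sum_\YY e(y)\lle Y$. By the Cauchy--Schwarz inequality and Lemma \ref{Lem:moment}, the total is $\lle M^{n-1/2}q^{\Delta+K-G}$. Now apply Lemma \ref{Lem:LP}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:count}(2) and (3) for $n=3,4$]
We show that only $\lle M^{n-1}$ elements of $\GG^1$ have $\hgt(\gamma)\asymp M$. This contains (2). It also gives (3) after summing over dyadic ranges of $\hgt(\gamma)$, because each $\gamma$ occurs in $\lle(M/\hgt(\gamma))^{n-1}$ of the returns in (3), by Lemma \ref{Lem:GoN}(5).

Here $m=(n-1)/2$, and we take $k=1$. Fix a type $(x,x')$. By duality we may assume $x_n'\leq x_n$. Let $t$ run over the residues modulo $\q$ of the matrices $\gamma$ of this type. Counting frames, the number of such matrices is
\[
\ll\sum_t\rho_t(x_1)\cdots\rho_t(x_n),\qquad\rho_t(u)=\NN_{E_t}(q^u)\,q^{-\sum_i(u-x_i)^+}.
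\]
The map $(y,y')\mapsto\gamma^{-1}y'-y$ sends $E_t$ into $\q\Lambda_\gamma^+$, and its kernel is the graph of $\gamma$ over $\Lambda_\gamma$. So \eqref{Eq:dualmin} gives
\[
\rho_t(u)\ll q^{\psi(u)},\qquad\psi(u)=\sum_i(u+x_i'-1)^+.
\]
Moreover, the first $n$ minima of $E_t$ are $\ll q^{x_i}$, so $\rho_t(u)\ll\rho_t(u')$ for $u\leq u'$. As $x_2\leq m/(n-1)=1/2$, Proposition \ref{Prop:EMM} gives
\[
\sum_t\rho_t(x_1)\rho_t(x_2)\ll\sum_t\rho_t(\tfrac12)^2\lle q^{n-\sum(1-2x_r)^+}=q^{2m-\sum_{r\geq3}(2x_r-1)^+}.
\]
It remains to show that
\begin{equation}\label{Eq:smalln}
\sum_{r\geq3}\big(\log_q\rho_t(x_r)-(2x_r-1)^+\big)\leq(n-3)m.
\end{equation}
For $u\leq1$ we have $\psi(u)\leq\max(0,\ u+x_n-1,\ m+2u-2)$, according as no term, one term or several terms of $\psi(u)$ are positive.

If $n=3$, then $m=1$, so $\psi(x_3)\leq(2x_3-1)^+$, and \eqref{Eq:smalln} holds. Let $n=4$, so that $m=3/2$. If $x_4\leq1$, both terms in \eqref{Eq:smalln} are at most $1/2$. If $x_4=1+d>1$, then $\psi(x_4)=4d+3/2$, so the term $r=4$ is at most $2d+1/2$. In that case $x_1+x_2+x_3=1/2-d$ and $\NN_{E_t}(q^{x_3})\ll q^{4x_3}$. So the term $r=3$ is at most $x_1+x_2+2x_3\leq1-2d$, and \eqref{Eq:smalln} holds again.
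\end{proof}

\subsection{Proof of Theorem \ref{Thm:general}}
We first prove \eqref{Eq:gen2}. It suffices to treat a dyadic range $\Nm\fa\asymp M$. Take $T=\sum c_\fa T_\fa$, with $|c_\fa|=1$ chosen so that $\lambda_T=\sum|\lambda(\fa)|$. A return $(\Lambda,\gamma)$ determines the index ideals of $\Lambda$ in $V$ and in $\gamma^{-1}V$. So \eqref{Eq:pretrace}, \eqref{Eq:geom} and Proposition \ref{Prop:count}(1) give
\[
|\lambda_TF(g)|^2\lle\Vol(K')^{-1}M^{1-n}M^n,
\]
as required.

For \eqref{Eq:gen1} we may assume that $q$ is large, since bounded $q$ is covered by \eqref{Eq:gen2} with $M=1$. Fix an integer $j\geq1$, on which constants may now depend, and define $L$ by
\[
L^{2j+n}=q^{m_n}.
\]
We show that
\begin{equation}\label{Eq:goal}
|F(g)|\lle\Vol(K')^{-1/2}L^{-j/2}.
\end{equation}
This gives \eqref{Eq:gen1} on taking $j$ large in terms of $\epsilon$.

There are $\asymp L/\log L$ primes $\fl\neq\p$ with $L\leq\Nm\fl\leq2L$. Suppose that $|\lambda(\fl)|\geq1/2$ for at least half of them. Apply \eqref{Eq:gen2} with $M=(2L)^{2j}$, keeping only the products of $2j$ distinct such primes. This gives $|F(g)|\lle\Vol(K')^{-1/2}L^{-j}$, which is stronger than \eqref{Eq:goal}.

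Otherwise the set $\PP$ of these primes with $|\lambda(\fl)|<1/2$ has size $\asymp L/\log L$. Put
\[
B_\fl=T_\fl T_\fl^*-(1+\Nm\fl^{-1}+\dots+\Nm\fl^{1-n}),\qquad B=\sum_{\fl\in\PP}B_\fl.
\]
The operator $B_\fl$ is self-adjoint, and its eigenvalue on $F$ is at most $-3/4$. Its kernel is $\Nm\fl^{1-n}$ on pairs of lattices whose intersection has index ideal $\fl$ in both, and zero elsewhere. By \eqref{Eq:pretrace} with $T=B^j$,
\begin{equation}\label{Eq:amp}
|\PP|^{2j}|F(g)|^2\ll\langle B^{2j}\Phi,\Phi\rangle.
\end{equation}

For real numbers $b_\fl$ let $\mathbf p_i=\sum b_\fl^i$, and let $\mathbf e_{2j}$ be the elementary symmetric function of degree $2j$. By Newton's identities, $(2j)!\,\mathbf e_{2j}-\mathbf p_1^{2j}$ is a linear combination of monomials of degree $2j$ in the power sums, each involving some $\mathbf p_i$ with $i\geq2$. Since $|\mathbf p_i|\leq\mathbf p_2^{i/2}$ for such $i$, the inequalities of Young and H\"older give
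\[
\mathbf p_1^{2j}\leq2(2j)!\,\mathbf e_{2j}+C_j\mathbf p_2^j\leq2(2j)!\,\mathbf e_{2j}+C_j|\PP|^{j-1}\sum_\fl b_\fl^{2j}.
\]
By the spectral theorem the same holds for the commuting operators $B_\fl$. Thus
\begin{equation}\label{Eq:Newton}
\langle B^{2j}\Phi,\Phi\rangle\ll|\langle\mathbf e_{2j}((B_\fl)_\fl)\Phi,\Phi\rangle|+|\PP|^j\max_{\fl\in\PP}\langle B_\fl^{2j}\Phi,\Phi\rangle.
\end{equation}

Apply \eqref{Eq:geom} to the first term. Only $\gamma\in\GG^1$ with $\hgt(\gamma)\asymp L^{2j}$ contribute. Each $\gamma$ determines its set of $2j$ primes, and has weight $\asymp L^{2j(1-n)}$. By Proposition \ref{Prop:count}(2), the first term is $\lle\Vol(K')^{-1}L^j$.

For the second term, consider a point of the joint spectrum of the Hecke algebra at $\fl$. It has Satake parameters $\alpha_1,\dots,\alpha_n$ with $|\alpha_1\cdots\alpha_n|=1$, so $\rho=\max|\alpha_r|\geq1$. There $T_{\fl^i}$ takes the value $h_i(\alpha)$, where $\sum h_i(\alpha)X^i=\prod(1-\alpha_rX)^{-1}$, and $B_\fl$ takes a value $O(\rho^2)$.

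If $n$ consecutive $h_i$ vanish at some $\alpha\in\mathbb C^n$, then so do all later ones. The generating series is then a polynomial, which forces $\alpha=0$. By homogeneity and compactness, $|h_i(\alpha)|\gg\rho^i\geq\rho^{2j}$ for some $i$ with $2j\leq i<2j+n$. Hence
\[
\langle B_\fl^{2j}\Phi,\Phi\rangle\ll\sum_{i=2j}^{2j+n-1}\langle T_{\fl^i}T_{\fl^i}^*\Phi,\Phi\rangle\lle\Vol(K')^{-1}.
\]
The last step uses \eqref{Eq:geom} and Proposition \ref{Prop:count}(3), which applies because $\Nm\fl^i\ll q^{m_n}$.

So \eqref{Eq:Newton} is $\lle\Vol(K')^{-1}L^j$, and \eqref{Eq:amp} gives \eqref{Eq:goal}. This proves Theorem \ref{Thm:general}, and with it Theorems \ref{Thm:main} and \ref{Thm:second}. \qed

\end{document}
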